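\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\mathbf{Cl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Quantum finite automata and context-free languages:\\
a short proof of decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertoni, Choffrut and D'Alessandro proved that one can decide whether a
measure once quantum automaton with strict threshold accepts some word of a
given linear context-free or bounded semilinear language. We give a short
proof, which uses no theory of compact or algebraic groups and constructs no
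generators or equations for them. Linearity plays no role in the argument, so
the problem is decidable for all context-free languages.
\end{abstract}

\section{Introduction}

A \emph{quantum automaton}, in the measure once model of Moore and
Crutchfield \cite{MC}, is a quadruple $\cQ=(s,\varphi,P,\lambda)$. Here
$\varphi$ is a morphism from a free monoid $\Sigma^*$ to the group $O_n$ of
real orthogonal $n\times n$ matrices, $s$ is a unit row vector, $P$ is a
projection matrix and $\lambda$ is a real number. The automaton is
\emph{rational} when all these data are rational. With strict threshold, it
accepts the language
\[
|\cQ_>|=\{w\in\Sigma^*\mid \|s\varphi(w)P\|>\lambda\}.
\]
Blondel, Jeandel, Koiran and Portier \cite{BJKP} showed how to decide whether
this language is empty. Bertoni, Choffrut and D'Alessandro
\cite{BCD13,BCD14} then raised the following relative version of the
question.

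\medskip
\noindent{\sc $(L,\cQ)$ Intersection}

\smallskip
\noindent{\sc Input}: a rational quantum automaton $\cQ$ and a finite
description of a language $L$.

\smallskip
\noindent{\sc Question}: is $L$ disjoint from $|\cQ_>|$?
\medskip

Their main result is that the problem is decidable for linear context-free
languages and for bounded semilinear languages. They first show that the
Euclidean closure $\Cl(\varphi(L))$ is semialgebraic for every context-free
$L$, by building it from compact groups attached to the nonterminals. Most of
the remaining work goes into making this description effective. For a linear
grammar, the theorem of Anisimov and Seifert \cite{AS} supplies finitely many
topological generators for each group. The description of compact groups by
invariant polynomials \cite{OV}, in the rational form of \cite{BJKP}, turns
the generators into a sequence of approximating formulas. A series of closure
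properties then carries such sequences through the construction.

Benso, D'Alessandro and Papi \cite{BDP} later treated the two families
together, along with some others, relying on algorithms for the Zariski
closure of a finitely generated matrix group \cite{DJK}. The case of an
arbitrary context-free language is left open in both \cite{BCD13} and
\cite{BDP}, and we know of no later solution.

The point of this note is that the description need not be made effective.
The closures attached to the nonterminals satisfy one inclusion for each rule
of the grammar. Any family of sets satisfying these inclusions bounds
$\varphi(L)$ from above, and for semialgebraic sets the inclusions are
first-order statements. So it is enough to search for such a family, with its
real coefficients existentially quantified. Since we never need to know these
coefficients, we may also replace the groups of \cite{BCD13} by the full
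symmetry groups of the closures, which are algebraic by a few lines of
calculus. This proves the result of \cite{BCD13}, and proves it for all
context-free languages (Theorem~\ref{th:main} and
Corollary~\ref{cor:bounded}).

Several ideas are borrowed. Running two semialgorithms in parallel is the
scheme of \cite{BJKP}. The statement of Proposition~\ref{pr:semialgebraic},
and the idea of cutting a derivation at a last occurrence of its initial
symbol, come from \cite{BCD13}. Lemma~\ref{le:sym} can also be deduced from
the classical theorem that compact linear groups are algebraic (see
\cite{OV}). We prove it directly with moments, which are a known tool for
detecting symmetries \cite{MSHS}. Finding an inductive invariant of prescribed
shape by solving for its coefficients is standard in program verification; see
\cite{CSS} and the observation of Monniaux recalled in \cite{FLOOPW}. Our
proofs assume only the three textbook theorems stated in
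Section~\ref{sec:sets}.

\section{Preliminaries}

\subsection{Algebraic and semialgebraic sets}\label{sec:sets}

We identify $\R^{n\times n}$ with the Euclidean space $\R^{n^2}$, so that
$\|X\|^2=\mathrm{tr}(X^TX)$. A \emph{formula} is a first-order formula about
the ordered field $\R$, with rational coefficients. A set is
\emph{semialgebraic} if it equals $\{x\mid\theta(x,c)\}$ for some formula
$\theta(x,y)$ and some tuple $c$ of real numbers. It is immediate from this
definition that finite unions, Cartesian products and polynomial images of
semialgebraic sets are semialgebraic. The same three operations preserve
compactness. A set is \emph{algebraic} if it is the set of common zeros of a
family of real polynomials.

We use the following classical facts.
\begin{description}
\item[Hilbert.] Every algebraic set is the set of common zeros of finitely
many polynomials. In particular it is semialgebraic.
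\item[Weierstrass.] Every continuous function $f$ on a closed ball
$B\subseteq\R^m$ of positive radius is a uniform limit of polynomials. In
particular, if $\int_B fp=0$ for all polynomials $p$, then $\int_B f^2=0$ and
so $f=0$.
\item[Tarski \cite{Tarski}.] It is decidable whether a formula without free
variables is true.
\end{description}

\subsection{Symmetries of a compact set}

\begin{lemma}\label{le:sym}
For every compact set $K\subseteq\R^m$, the set
\[
\Sym(K)=\{g\in O_m\mid gK\subseteq K\}
\]
is algebraic. Hence it is compact and semialgebraic.
\end{lemma}

\begin{proof}
The set $O_m$ is bounded and is defined by $g^Tg=I$, so we may assume
$K\neq\emptyset$. Put $\delta(x)=\dist(x,K)$, and let $B\supseteq K$ be a
closed ball of positive radius centred at the origin. Every $g\in O_m$
preserves $B$ and the Lebesgue measure, so for each polynomial $p$ we have
\begin{equation}\label{eq:change}
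\int_B\delta(gx)\,p(gx)\,dx=\int_B\delta(x)\,p(x)\,dx .
\end{equation}
We claim that the following conditions on $g\in O_m$ are equivalent:
\begin{enumerate}
\item[(a)] $gK\subseteq K$;
\item[(b)] $\delta(gx)=\delta(x)$ for all $x\in B$;
\item[(c)] $\int_B\delta(x)\,p(gx)\,dx=\int_B\delta(x)\,p(x)\,dx$ for all
polynomials $p$.
\end{enumerate}
If (a) holds, then $\delta(gx)\le\dist(gx,gK)=\delta(x)$. The two sides are
continuous and have the same integral over $B$, by (\ref{eq:change}) with
$p=1$. This gives (b). Conversely, (b) implies (a) because $K$ is the zero set
of $\delta$. Next, by (\ref{eq:change}), condition (c) says that
\[
\int_B\bigl(\delta(x)-\delta(gx)\bigr)\,p(gx)\,dx=0\quad\text{for all }p.
\]
As $p(gx)$ ranges over all polynomials, this is equivalent to (b) by
Weierstrass's theorem.

For a fixed $p$, expanding $p(gx)$ shows that (c) is a polynomial equation in
the entries of $g$. These equations, together with $g^Tg=I$, define $\Sym(K)$.
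\end{proof}

\section{Context-free languages}

Fix a morphism $\varphi:\Sigma^*\to O_n$ and a context-free grammar over
$\Sigma$, with set of nonterminals $V$ and axiom $S$. For $A\in V$, let $L_A$
be the set of words of $\Sigma^*$ derivable from $A$, and put
\[
K_A=\Cl(\varphi(L_A)).
\]
These sets are compact, being closed in $O_n$. The grammar generates $L=L_S$.

The right-hand side of a rule can be written
\begin{equation}\label{eq:rhs}
\alpha=w_0A_1w_1\cdots A_rw_r
\qquad(r\ge0,\ w_i\in\Sigma^*,\ A_i\in V).
\end{equation}
Given a family $F=(F_A)_{A\in V}$ of subsets of $\R^{n\times n}$, we set
\[
F[\alpha]=\{\varphi(w_0)X_1\varphi(w_1)\cdots X_r\varphi(w_r)\mid
X_1\in F_{A_1},\dots,X_r\in F_{A_r}\}.
\]

\begin{definition}
The family $F$ is an \emph{invariant} if $F[\alpha]\subseteq F_A$ for every
rule $A\to\alpha$.
\end{definition}

\begin{lemma}\label{le:invariant}
Every invariant $F$ satisfies $\varphi(L_A)\subseteq F_A$ for all $A\in V$.
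The family $K=(K_A)_{A\in V}$ is an invariant.
\end{lemma}

\begin{proof}
The first assertion follows by induction on the height of a derivation tree.
For the second, a rule $A\to\alpha$ gives
$w_0L_{A_1}w_1\cdots L_{A_r}w_r\subseteq L_A$. Apply $\varphi$ and pass to the
limit, using the continuity of the matrix product.
\end{proof}

\section{The main results}

\subsection{The case of context-free languages}

\begin{proposition}\label{pr:semialgebraic}
For every $A\in V$, the set $K_A$ is semialgebraic.
\end{proposition}

\begin{proof}
View $K_A$ as a subset of $\R^{n^2}$, so that $\Sym(K_A)\subseteq O_{n^2}$.
Define families $F^0,F^1,\dots$ by $F^0_A=\emptyset$ and
\[
F^{k+1}_A=\bigcup_{A\to\alpha}
\{\,g(X)\mid g\in\Sym(K_A),\ X\in F^k[\alpha]\,\}.
\]
By induction on $k$, each $F^k_A$ is compact and semialgebraic
(Lemma~\ref{le:sym}) and is contained in $K_A$ (Lemma~\ref{le:invariant}).

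We claim that $\varphi(w)\in F^k_A$ whenever the word $w$ has a derivation
tree with root $A$ in which at most $k$ distinct nonterminals occur. For $k=0$
there is no such tree. Consider a tree with at most $k+1$ distinct
nonterminals, and choose a deepest node labelled $A$. Let $A\to\alpha$ be the
rule applied at this node and let $z$ be the word derived from it. The
subtrees rooted at its children avoid $A$, so $\varphi(z)\in F^k[\alpha]$ by
induction. Moreover $w=uzv$ for some $u,v\in\Sigma^*$ with
$A\Rightarrow^*uAv$. The map
\[
g:X\mapsto\varphi(u)X\varphi(v)
\]
is a linear isometry of $\R^{n^2}$, and it sends $K_A$ into itself because
$uL_Av\subseteq L_A$. Thus $g\in\Sym(K_A)$ and
$\varphi(w)=g(\varphi(z))\in F^{k+1}_A$, which proves the claim.

We now have $\varphi(L_A)\subseteq F^{|V|}_A\subseteq K_A$. The middle set is
closed, so it equals $K_A$.
\end{proof}

\begin{theorem}\label{th:main}
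Given a context-free grammar for $L$, a morphism $\varphi:\Sigma^*\to O_n$
with rational entries, and a formula $\tau(X)$ defining a closed set
$T\subseteq\R^{n\times n}$, one can decide whether $\varphi(L)\subseteq T$.
In particular, {\sc $(L,\cQ)$ Intersection} is decidable for context-free
languages.
\end{theorem}

\begin{proof}
Call a \emph{template} a family $\theta=(\theta_A(X,y))_{A\in V}$ of formulas,
where $X$ is an $n\times n$ matrix of variables and $y$ is a tuple of
variables of any length. Each real value of $y$ yields a family of sets
$\{X\mid\theta_A(X,y)\}$, which we call an \emph{instance} of $\theta$. This
instance is an invariant exactly when $y$ satisfies the formula
$\Inv_\theta(y)$ defined, in the notation (\ref{eq:rhs}), as
\[
\bigwedge_{A\to\alpha}\forall X_1\cdots\forall X_r\,
\Bigl(\bigwedge_{i=1}^r\theta_{A_i}(X_i,y)\ \Rightarrow\
\theta_A\bigl(\varphi(w_0)X_1\cdots X_r\varphi(w_r),\,y\bigr)\Bigr).
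\]

Two searches are carried out simultaneously. The first lists the words
$w\in L$ and stops when $\tau(\varphi(w))$ is false. It stops if and only if
$\varphi(L)\not\subseteq T$. The second lists all templates $\theta$ and stops
when Tarski's algorithm finds that
\begin{equation}\label{eq:test}
\exists y\,\Bigl(\Inv_\theta(y)\ \wedge\
\forall X\,\bigl(\theta_S(X,y)\Rightarrow\tau(X)\bigr)\Bigr)
\end{equation}
is true.

If the second search stops, some invariant $F$ has $F_S\subseteq T$, and then
$\varphi(L)\subseteq T$ by Lemma~\ref{le:invariant}. Conversely, suppose that
$\varphi(L)\subseteq T$. Then $K_S\subseteq T$ because $T$ is closed. The
family $K$ is an invariant by Lemma~\ref{le:invariant}, and it is an instance
of some template by Proposition~\ref{pr:semialgebraic}. This template
satisfies (\ref{eq:test}), so the second search stops. Hence exactly one of
the searches stops, and it gives the answer.

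For the last assertion, take the closed set
$T=\{X\mid\|sXP\|\le\lambda\}$, which is defined by the formula
$\lambda\ge0\wedge\|sXP\|^2\le\lambda^2$.
\end{proof}

For linear grammars, \cite{BCD13} also shows that $\Cl(\varphi(L))$ is
\emph{effectively eventually definable}. This means that one can compute
formulas defining sets $D_1\supseteq D_2\supseteq\cdots$ which equal
$\Cl(\varphi(L))$ from some index on. We did not need this property, but it
follows at once.

\begin{corollary}\label{cor:eventually}
If $L$ is context-free and $\varphi$ has rational entries, then
$\Cl(\varphi(L))$ is effectively eventually definable.
\end{corollary}

\begin{proof}
List the templates as $\theta^1,\theta^2,\dots$, and let $E_i$ be the set
defined by
\[
\bigwedge_{j\le i}\forall y\,
\bigl(\Inv_{\theta^j}(y)\Rightarrow\theta^j_S(X,y)\bigr).
\]
These sets decrease. By Lemma~\ref{le:invariant} they contain $\varphi(L)$,
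and they lie in $K_S$ as soon as a template having $K$ as an instance has been
listed. Take $D_i=\Cl(E_i)$, which is defined by
$\forall\varepsilon>0\ \exists Y\in E_i:\|X-Y\|^2<\varepsilon$.
\end{proof}

\subsection{The bounded semilinear languages}

A language is \emph{bounded semilinear} when it is given as a finite union of
languages
\begin{equation}\label{eq:bounded}
\{w_1^{n_1}\cdots w_k^{n_k}\mid
(n_1,\dots,n_k)\in v_0+\N v_1+\dots+\N v_p\},
\end{equation}
with $w_i\in\Sigma^*$ and $v_t=(v_{t,1},\dots,v_{t,k})\in\N^k$. Such a
language need not be context-free, but the block matrices used in
\cite{BCD13} reduce this case to the previous one.

\begin{corollary}\label{cor:bounded}
{\sc $(L,\cQ)$ Intersection} is decidable for bounded semilinear languages.
For such a language, $\Cl(\varphi(L))$ is semialgebraic, and it is effectively
eventually definable when $\varphi$ has rational entries.
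\end{corollary}

\begin{proof}
All three assertions pass to finite unions, so let $L$ be as in
(\ref{eq:bounded}). Take new letters $b_0,\dots,b_p$, the regular language
$R=b_0\{b_1,\dots,b_p\}^*$, and the morphism $\psi$ into $O_{kn}$ given by
\[
\psi(b_t)=\mathrm{diag}\bigl(\varphi(w_1)^{v_{t,1}},\dots,
\varphi(w_k)^{v_{t,k}}\bigr).
\]
Let $\pi$ be the polynomial map sending a $kn\times kn$ matrix to the product,
in order, of its $k$ diagonal blocks. Then $\varphi(L)=\pi(\psi(R))$. So
$\varphi(L)\subseteq T$ if and only if $\psi(R)\subseteq\pi^{-1}(T)$, and
Theorem~\ref{th:main} decides this for $T=\{X\mid\|sXP\|\le\lambda\}$.

The set $\pi(\Cl(\psi(R)))$ is compact, and $\varphi(L)$ is dense in it by
continuity. It therefore equals $\Cl(\varphi(L))$. The other two assertions
now follow by applying $\pi$ to the sets that
Proposition~\ref{pr:semialgebraic} and Corollary~\ref{cor:eventually} provide
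for $R$ and $\psi$.
\end{proof}

\end{document}
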